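\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title[A half-space theorem with sharp density]
{The Allen--Cahn half-space theorem holds up to density one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a bounded, non-constant entire solution of the Allen--Cahn
equation is a one-dimensional heteroclinic solution as soon as the part of
its zero set in some open half-space has upper density at infinity less than
$1/2$. This holds in every dimension, and the constant $1/2$ is optimal.
Area may be replaced by energy, and the half-space by the region below a
logarithmic graph.
\end{abstract}


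\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Hoffman and Meeks \cite{HM}, a connected, properly immersed,
non-flat minimal surface in $\R^3$ enters every half-space. Catenoids show
that minimal hypersurfaces of $\R^n$ lose this property when $n\ge4$.
Interfaces of phase transitions are now known to keep it in all dimensions.
Here we ask how much of an interface every half-space must contain.

We consider bounded solutions of the Allen--Cahn equation
\begin{equation}\label{eq:AC}
-\Delta u=u-u^3\qquad\text{in}\quad\R^n,
\end{equation}
and write $H(s)=\tanh(s/\sqrt2)$ for the heteroclinic profile. Hamel, Liu,
Sicbaldi, Wang, and Wei \cite{HLSWW} proved for $n\le3$ that a non-constant
solution with no zero in $\{x_n\le0\}$ equals $\pm H(x_n-a)$. Lee \cite{Lee}
recently proved this for all $n$. Both results require the half-space to be
free of zeros. We show that it may contain any amount of the zero set short
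of half a hyperplane, placed arbitrarily. Let $\omega_{n-1}$ be the volume of
the unit ball of $\R^{n-1}$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $u\in C^2(\R^n)$ be a bounded, non-constant solution of
\eqref{eq:AC}. If
\begin{equation}\label{eq:hyp}
\limsup_{R\to\infty}
\frac{\Hs^{n-1}\bigl(\{u=0\}\cap\{x_n<0\}\cap B_R\bigr)}{\omega_{n-1}R^{n-1}}
<\frac12,
\end{equation}
then $u(x)=\pm H(x_n-a)$ for some $a\ge0$.
\end{theorem}

The constant is optimal in every dimension, and the inequality must be
strict. Indeed, consider the saddle solution of Dang, Fife, and Peletier
\cite{DFP} as a function of $(x_1,x_n)$. Its zero set is $\{x_1x_n=0\}$, so
it is not one-dimensional, and the ratio in \eqref{eq:hyp} equals $1/2$ for
every $R$.

Theorem~\ref{thm:main} follows from a quantitative estimate. Put
\[
F(s)=\tfrac14(1-s^2)^2,\qquad E=\tfrac12|\nabla u|^2+F(u),\qquad
\sigma=\int_\R H'(s)^2\,ds,
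\]
and, for $\beta\ge0$,
\[
\Omega_\beta=\{x\in\R^n:\ x_n<-\beta\log(1+|x|)\}.
\]

\begin{theorem}\label{thm:quant}
Let $n\ge2$ and $0\le\beta<1/\sqrt2$. Let $u$ be a bounded, non-constant
solution of \eqref{eq:AC} which is not of the form $\pm H(x_n-a)$, $a\in\R$.
Let $\mu$ be either the restriction of $\Hs^{n-1}$ to $\{u=0\}$ or the
energy measure $\sigma^{-1}E\,dx$. Then there is $C=C(u,\beta)$ such that,
for all $R\ge3$,
\begin{equation}\label{eq:quant}
\int_1^R\frac{\mu(\Omega_\beta\cap B_r)}{\omega_{n-1}r^{n-1}}\,\frac{dr}{r}
\ \ge\ \frac12\log R-C\,(1+\beta\log\log R).
\end{equation}
In particular,
$\limsup_{R\to\infty}\mu(\Omega_\beta\cap B_R)/(\omega_{n-1}R^{n-1})\ge1/2$.
\end{theorem}

For the half-space $\Omega_0$ the remainder is bounded, and the zero set of
the saddle solution gives equality with $C=0$. The solution $H(x_1)$ shows
that $1/2$ is optimal for both measures and every $\beta$. Some restriction
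on $\beta$ is needed, since Agudelo, del Pino, and Wei \cite{ADW} constructed
solutions with two logarithmic ends for $n\ge4$. Those ends are governed by
the Liouville equation $\Delta q=c\,e^{-2\sqrt2q}$ in $\R^{n-1}$, whose
radial solutions grow like $\frac1{\sqrt2}\log|x'|$. Estimate
\eqref{eq:quant} controls the logarithmic average of the density for every
$R$. We do not know whether the upper limit in \eqref{eq:hyp} can be replaced
by a lower limit without averaging.

The proofs in \cite{HLSWW,Lee} start from the comparison $u\le H(x_n+a)$,
from which Lee obtains monotonicity by moving planes. The proof of Gibbons'
conjecture in \cite{BHM} and Farina's slab theorem \cite{Farina} likewise
need pointwise control of $u$ on half-spaces. Hypothesis \eqref{eq:hyp} gives
no such control. It also gives no bound on the energy in the upper
half-space, and no stability. For rigidity under assumptions of the latter
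kinds, see \cite{Wang,Farina26,CFFFS,LLWWWW}. Gazoulis \cite{Gaz} has
deduced further symmetry criteria from Lee's theorem, and Colding and
Minicozzi \cite{CM} study the density of minimal submanifolds confined to
slabs and half-spaces.

The linear model for Theorem~\ref{thm:quant} is a consequence of the work of
Friedland and Hayman \cite{FH}: a nonzero, nonnegative subharmonic function
of at most linear growth is positive on a set of upper density at least
$1/2$. Their proof uses symmetrization, which is not available on the zero
set of $u$. We use instead a monotonicity formula with a Gaussian weight, in
the spirit of Huisken's \cite{Huisken}. To describe it, let $y=-x_n$, and
suppose that $d$ is the distance to a minimal hypersurface $\Sigma$ which
meets $\{y>0\}$. The Laplacian of $m=\min\{y_+,d\}$ has a source of strength
$2$ on $\Sigma\cap\{y>0\}$ and a source of strength $1$ on $\{y=0\}$. It has
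a sink on $\{y=d\}$ of strength $2$ per unit of horizontal area, and it is
nonpositive elsewhere. These three terms formally give
\[
t\frac{d}{dt}\int_{\R^n}\Bigl(\int_0^{m/\sqrt t}e^{\tau^2/4}\,d\tau\Bigr)
\frac{g_t}{\sqrt t}\,dx\le2\int_{\Sigma\cap\{y>0\}}g_t\,d\Hs^{n-1}-1,
\]
where
\begin{equation}\label{eq:gauss}
g_t(x)=(4\pi t)^{-(n-1)/2}e^{-|x|^2/4t}.
\end{equation}
The differentiated quantity is nonnegative, which explains the constant
$1/2$.

In Section~\ref{sec:mono} we prove a version of this formula that applies to
$d=|H^{-1}(u)|$, for which only $|\nabla d|\le1$ holds. To control the
errors we need to know that $y-d$ grows at least logarithmically. This is
proved in Section~\ref{sec:depth}. There we use the sign of the stress-energy
tensor, as in \cite{HLSWW}, and we finish as in \cite{Lee}, with a blow-down
and Wang's theorem. The half-space theorems of \cite{HLSWW,Lee} are not used,
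and they follow from Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $k=n-1$ and $y=-x_n$. We use $(x',y)\in\R^k\times\R$ as
coordinates and write $e_y=-e_n$. Balls of $\R^k$ are denoted by $B_r'$.

Let $u$ be a bounded, non-constant solution of \eqref{eq:AC}. Then $u$ is
real-analytic, $|u|<1$, and Modica's inequality
$\frac12|\nabla u|^2\le F(u)$ holds \cite{Modica}. As in \cite{Wang}, set
\[
w=H^{-1}(u),\qquad P=1-|\nabla w|^2 .
\]
Since $H'^2=2F(H)$ and $H''=-\sqrt2HH'$, we have
\begin{equation}\label{eq:w}
0\le P\le1,\qquad \Delta w=-\sqrt2\,uP,\qquad
E=\tfrac12H'(w)^2\bigl(1+|\nabla w|^2\bigr).
\end{equation}
Interior $W^{2,p}$ and Schauder estimates, applied to $w-w(x_0)$ in
$B_1(x_0)$, show that $D^2w$ is bounded. We also have
\begin{equation}\label{eq:Hprime}
\tfrac12e^{-2\sqrt2|s|}\le H'(s)^2\le8e^{-2\sqrt2|s|}.
\end{equation}

The stress-energy tensor $S=E\,I-\nabla u\otimes\nabla u$ is divergence free.
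Modica's inequality says that $|\nabla u|^2\le E$. Hence $0\le S\le E\,I$,
$\operatorname{tr}S\ge kE$, and
\begin{equation}\label{eq:Syy}
S_{yy}=E-u_y^2\ge
\max\Bigl\{|\nabla_{x'}u|^2,\ \tfrac12H'(w)^2(1-w_y^2)\Bigr\}.
\end{equation}
The following weighted form of Modica's monotonicity formula \cite{Modica2}
is the analogue of the mean value inequality on minimal submanifolds.

\begin{lemma}\label{lem:weighted}
If $\varphi\ge0$ is convex on $\R^n$, then
$r^{-k}\int_{B_r}\varphi E\,dx$ is non-decreasing in $r$.
\end{lemma}

\begin{proof}
By mollification we may take $\varphi$ smooth. For
$X=\varphi x+\frac12(r^2-|x|^2)\nabla\varphi$ we have, in $B_r$,
\[
S:DX=\varphi\operatorname{tr}S+\tfrac12(r^2-|x|^2)\,S:D^2\varphi\ge k\varphi E.
\]
The divergence theorem gives
$k\int_{B_r}\varphi E\le r\int_{\partial B_r}\varphi E$.
\end{proof}

In particular, $\Theta(r)=(\sigma\omega_kr^k)^{-1}\int_{B_r}E\,dx$ increases
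to a limit $\Theta_\infty\in(0,\infty]$. We shall use three known theorems.

\begin{theorem}[Hutchinson--Tonegawa {\cite[Theorem~1]{HT}}]\label{thm:HT}
If $\Theta_\infty<\infty$ and $R_j\to\infty$, then a subsequence of the
measures $R_jE(R_jx)\,dx$ converges weakly to $\sigma\|V\|$, where $V$ is a
stationary integral $k$-varifold in $\R^n$.
\end{theorem}

\begin{theorem}[Wang {\cite[Theorem~11.1]{Wang}}]\label{thm:Wang}
If $\Theta_\infty=1$, then $u(x)=H(\nu\cdot x+c)$ for a unit vector $\nu$ and
a constant $c$.
\end{theorem}

The third is Decio's extension of Logunov's solution \cite{Logunov} of
Nadirashvili's conjecture. It is needed only when $\mu$ is the area measure.

\begin{theorem}[Logunov, Decio {\cite[Theorem~3]{Decio}}]\label{thm:nodal}
There is $\delta_0=\delta_0(n)>0$ with the following property. If $v$ and $q$
are smooth, $0\le q\le\delta_0$, $\Delta v+qv=0$ in $B_1$, and $v(0)=0$, then
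$\Hs^{k}(\{v=0\}\cap B_1)\ge\delta_0$.
\end{theorem}

\section{Depth of the transition layer}\label{sec:depth}

In this section we bound from below the depth
\[
D(R)=\max_{\overline{B_R}}\,\bigl(y-|w|\bigr).
\]

\begin{lemma}\label{lem:depth}
Let $u$ be a bounded, non-constant solution of \eqref{eq:AC} which is not of
the form $\pm H(x_n-a)$. Then
\[
\liminf_{R\to\infty}\frac{D(R)}{\log R}\ge\frac1{\sqrt2}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=1/\sqrt2$ and $L=\log R$. If the lemma fails, there are
$\alpha\in(0,\lambda)$ and a sequence $R=R_j\to\infty$ along which
$D(3R)\le\alpha L$. By \eqref{eq:w} and \eqref{eq:Hprime},
\begin{equation}\label{eq:decay}
E\le8\,e^{-2\sqrt2\,(y-\alpha L)_+}\qquad\text{in }B_{3R}.
\end{equation}
Fix $\delta>0$ with $\alpha+5\delta<\lambda$. Call $x'\in B_R'$ \emph{good} if
\[
\int_{-L}^LS_{yy}(x',y)\,dy\le R^{-2+\delta}.
\]

\medskip
\noindent\textbf{Claim 1.} The points of $B_R'$ that are not good form a set
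of measure at most $CL^3R^{k-\delta}$.

\begin{proof}
Take $\zeta\in C_c^\infty(B_{2R}')$ with $0\le\zeta\le1$, $\zeta=1$ on
$B_R'$, and $|\nabla\zeta|\le2/R$. Test $\operatorname{div}S=0$ with
$\zeta(x')^2(y+2L)^2e_y$ in the slab $\{|y|<2L\}$. By \eqref{eq:decay},
$E\le8R^{-3}$ where this field meets $\{y=2L\}$. Thus, with integrals over
the slab,
\[
2\int\zeta^2(y+2L)S_{yy}
\le2\int\zeta\,(y+2L)^2u_y\,\nabla_{x'}u\cdot\nabla\zeta+CL^2R^{k-3}.
\]
Young's inequality and \eqref{eq:Syy} give
\[
\int\zeta^2(y+2L)S_{yy}\le\int(y+2L)^3u_y^2|\nabla\zeta|^2+CL^2R^{k-3}
\le CL^4R^{k-2}.
\]
So the integral of $S_{yy}$ over $B_R'\times(-L,L)$ is at most $CL^3R^{k-2}$,
and Chebyshev's inequality proves the claim.
\end{proof}

\noindent\textbf{Claim 2.} Let $J=[-\lambda L,(\alpha+\delta)L]$. Then
$\int_JE(x',y)\,dy\le\sigma+o(1)$, uniformly over good $x'$.

\begin{proof}
Fix a good $x'$ and suppress it from the notation. Suppose that $w_y(y_0)=0$
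for some $y_0\in J$. Since $D^2w$ is bounded, $|w_y|\le1/2$ on an interval of
fixed length around $y_0$. By \eqref{eq:Hprime} and \eqref{eq:Syy},
$e^{-2\sqrt2|w(y_0)|}\le CR^{-2+\delta}$. Hence, for large $R$,
\begin{equation}\label{eq:critical}
|w(y_0)|\ge(\lambda-\delta)L .
\end{equation}

Let $J'$ be the convex hull of $\{y\in J:|w(y)|\le\delta L\}$, which may be
empty. If $w_y$ vanished at a point of $J'$, then by \eqref{eq:critical} and
$|w_y|\le1$ this point would be at distance at least $(\lambda-2\delta)L$
from both ends of $J'$. This is impossible, because
$|J|<2(\lambda-2\delta)L$. So $w$ is monotone on $J'$, and
\[
\int_{J'}E\,dy\le\int_{J'}S_{yy}\,dy+\int_{J'}H'(w)^2|w_y|\,dy
\le R^{-2+\delta}+\sigma .
\]
On $J\setminus J'$ we have $E\le8R^{-2\sqrt2\delta}$, which contributes
$o(1)$.
\end{proof}

Let $\varphi=(y+\lambda L)_+$, and integrate $\varphi E$ over the vertical
chord of $B_R$ through $x'$. By \eqref{eq:decay} the result is at most $CL^2$
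for every $x'$. By Claim~2 and \eqref{eq:decay} it is at most
$(\lambda+\alpha+\delta+o(1))\sigma L$ for good $x'$. For fixed $r$,
Lemma~\ref{lem:weighted} and Claim~1 therefore give
\[
(\lambda L-r)\Theta(r)\le\frac1{\sigma\omega_kR^k}\int_{B_R}\varphi E\,dx
\le(\lambda+\alpha+\delta+o(1))L .
\]
Letting $R\to\infty$ and then $r\to\infty$, we find that $\Theta_\infty<2$.

Let $V$ be given by Theorem~\ref{thm:HT} along our sequence $R_j$. Then
$\|V\|(B_r)=\Theta_\infty\omega_kr^k$ for all $r$. By the monotonicity
formula for varifolds \cite[\S17]{Simon}, the vector $x$ is tangent to $V$ at
$\|V\|$-almost every $x$. Stationarity with respect to $(9-|x|^2)_+^2e_y$
then reads
\[
\int(9-|x|^2)_+\,y\,d\|V\|=0 .
\]
By \eqref{eq:decay}, $\|V\|(B_3\cap\{y>0\})=0$. Thus in $B_3$ the varifold is
supported in $\{y=0\}$, and the constancy theorem
\cite[Theorem~41.1]{Simon} shows that $\Theta_\infty$ is an integer. Hence
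$\Theta_\infty=1$, and $u=H(\nu\cdot x+c)$ by Theorem~\ref{thm:Wang}. By
assumption $\nu\ne\pm e_n$, so $D(R)$ grows linearly. This contradicts
$D(3R_j)\le\alpha\log R_j$.
\end{proof}

\section{The monotonicity formula}\label{sec:mono}

This section contains the main step. We state it for an approximate distance
function $d$, so that it covers area and energy at once. The function $f$
below is the part of $1-|\nabla d|^2$ that is controlled by $\mu$ rather than
by $-\Delta d$.

\begin{theorem}\label{thm:mono}
Let $\beta\ge0$. Let $d:\R^n\to[0,\infty)$ be $1$-Lipschitz, and set
$Q=1-|\nabla d|^2$. Let $\mu$ be a nonnegative Radon measure, and let $f$ be
measurable with $0\le f\le Q$ a.e. Suppose that, for some
$\kappa,C_0,r_0>0$,
\begin{itemize}
\item[(a)] $\Delta d\le2\mu-\kappa(Q-f)$ in the sense of distributions;
\item[(b)] $f(x)\le C_0\,\mu(B_{r_0}(x))$ for a.e.\ $x$;
\item[(c)] $\mu+f\,dx\le C_0e^{-d}\,dx$ on $\{d>1\}$;
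\item[(d)] $\displaystyle\liminf_{r\to\infty}\frac1{\log r}
\max_{\overline{B_r}}\,(y-d)>\beta$.
\end{itemize}
Then there is a constant $C$ such that \eqref{eq:quant} holds for all
$R\ge3$.
\end{theorem}

\begin{proof}
Fix $\eps\in(0,\kappa]$ so small that
\begin{equation}\label{eq:eps}
\eps\,C_0\,|B_{r_0}|\,e^{2\eps r_0}\le2 .
\end{equation}
Throughout, $t\ge t_0$ with $t_0$ large. The positive constants $t_0,c,C$
depend only on the data of the theorem. Put
\[
b=\sqrt{\log t},\qquad h=\frac\beta2\log t+b .
\]
Let $\tilde d(x)=d(x+he_y)$, and let $\tilde Q,\tilde f,\tilde\mu$ be the
corresponding translates of $Q,f,\mu$. With
$\gamma(s)=\eps^{-1}\log(1+e^{\eps s})$, define
\[
\psi=y-\tilde d-b,\qquad \chi=\gamma'(\psi)\in(0,1),\qquad
m=y+b-\gamma(\psi).
\]
Since $s_+\le\gamma(s)\le s_++1/\eps$, the function $m$ is a smoothed minimum
of $y+b$ and $\tilde d+2b$, and
\begin{equation}\label{eq:m}
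0<m\le\min\{y+b,\ \tilde d+2b\}\qquad\text{in }\Pi:=\{y>0\}.
\end{equation}
We have $\nabla m=(1-\chi)e_y+\chi\nabla\tilde d$ and
$\partial_tm=(1+\chi)b'+\chi h'\tilde d_y$. Hence
\begin{equation}\label{eq:dm}
|\nabla m|\le1,\qquad
|\partial_tm|\le\frac1{2t}\Bigl(\beta+\frac3{\sqrt{\log t}}\Bigr).
\end{equation}
Note that $\psi_y\ge0$, and so $\chi_y\ge0$. From
$\gamma''(\psi)=\eps\chi(1-\chi)$ and $|\nabla\psi|^2=2\psi_y-\tilde Q$ we get
\[
\Delta m=\chi\Delta\tilde d-\gamma''(\psi)|\nabla\psi|^2
=\chi\Delta\tilde d-2\chi_y+\eps\chi(1-\chi)\tilde Q .
\]
This is an identity between measures, as $\chi$ is Lipschitz and
$\Delta\tilde d$ is a Radon measure by (a). The last term is at most
$\kappa\chi(\tilde Q-\tilde f)+\eps(1-\chi)\tilde f$. Therefore (a) gives
\begin{equation}\label{eq:Laplace}
\Delta m\le2\chi\tilde\mu+\eps(1-\chi)\tilde f-2\chi_y .
\end{equation}

With $g_t$ as in \eqref{eq:gauss}, set
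\[
K(s,t)=\int_0^{s/\sqrt t}e^{\tau^2/4}\,d\tau,\qquad G(x,t)=t^{-1/2}g_t(x).
\]
Then $G_t=\Delta G$, $K_t=-K_{ss}$, and $K_{ss}\ge0$ for $s\ge0$. Define
\[
N(t)=\int_\Pi K(m,t)\,G\,dx,\qquad \Phi=tK_s(m,t)\,G=e^{m^2/4t}g_t .
\]

\medskip
\noindent\textbf{Claim 1.} In $\Pi$ we have
\begin{equation}\label{eq:Phi}
\Phi\le Ct^{-k/2}\exp\Bigl(-\frac{|x'|^2}{8t}-\frac{c\,y\log t}{t}\Bigr).
\end{equation}
Moreover, $\int_\Pi\Phi\,dx\le Ct/\log t$ and $0\le N(t)\le C\log t$.

\begin{proof}
By (d), there is $\delta>0$ such that, for all large $t$, some point of
$\overline{B_{\sqrt t}}$ satisfies $y-d\ge(\beta/2+2\delta)\log t$.
Translating it by $-he_y$, we obtain $p=(p',p_y)$ with
\begin{equation}\label{eq:p}
|p|\le2\sqrt t,\qquad \tilde d(p)+2b\le p_y-\delta\log t .
\end{equation}
By \eqref{eq:m}, $m(x)\le|x-p|+p_y-\delta\log t$. If $y\ge4\sqrt t$, then
$y-p_y\ge y/2$ and $|x-p|\le y-p_y+|x'-p'|^2/y$. Thus
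\[
m-y\le\frac{2|x'|^2+8t}{y}-\delta\log t .
\]
Average this inequality and $m-y\le b$ with weights $1/12$ and $11/12$. Since
$b=o(\log t)$, we get
\[
m-y\le\frac{|x'|^2+4t}{6y}-\frac\delta{24}\log t .
\]
Multiplying by $m+y\in[y,3y]$ gives
\[
m^2-y^2\le\frac{|x'|^2}{2}+2t-\frac{\delta}{24}\,y\log t .
\]
This also holds for $0<y<4\sqrt t$, where $m^2-y^2\le2by+b^2\le t$ and
$\delta y\log t\le t$. This proves \eqref{eq:Phi}, and the bound on
$\int_\Pi\Phi$ follows by integration.

Since $\int_0^ae^{\tau^2/4}d\tau\le Ce^{a^2/4}/(1+a)$ for $a\ge0$, we have
\[
0\le K(m,t)\,G\le\frac{C\Phi}{\sqrt t+m}.
\]
Where $m\le y/2$, we have $\Phi\le Ct^{-k/2}e^{-3|x|^2/16t}$, so this region
contributes at most $C$ to $N(t)$. By \eqref{eq:Phi}, the rest of $\Pi$
contributes at most
$C\int_0^\infty e^{-cy/t}(\sqrt t+y)^{-1}dy\le C\log t$.
\end{proof}

\noindent\textbf{Claim 2.} The function $N$ is locally Lipschitz, and for
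a.e.\ $t$,
\[
tN'(t)\le-\int_\Pi\nabla m\cdot\nabla\Phi\,dx
+\frac{C\beta}{\log t}+\frac{C}{(\log t)^{3/2}} .
\]

\begin{proof}
All the integrands below are bounded by $\Phi$ times a polynomial in $|x|$,
locally uniformly in $t$. So \eqref{eq:Phi} justifies differentiating under
the integral and integrating by parts. Since $G_y=0$ on $\partial\Pi$,
\[
tN'=\int_\Pi\bigl(-tK_{ss}G+\Phi\,\partial_tm-tK_s\nabla m\cdot\nabla G\bigr)dx,
\]
where the derivatives of $K$ are evaluated at $(m,t)$. Substituting
$tK_s\nabla G=\nabla\Phi-tK_{ss}G\,\nabla m$, we obtain
\[
tN'=-\int_\Pi\nabla m\cdot\nabla\Phi+\int_\Pi\Phi\,\partial_tm
-\int_\Pi tK_{ss}G\,(1-|\nabla m|^2).
\]
The last integral is nonnegative. The middle one is estimated by
\eqref{eq:dm} and Claim~1.
\end{proof}

\noindent\textbf{Claim 3.} Let $\sqrt t\le\rho\le\sqrt t\log t$ and
$U_\rho=\Omega_\beta\cap(B_{2\rho}\setminus B_1)$. Then
\[
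-\int_\Pi\nabla m\cdot\nabla\Phi\,dx
\le2(1+t^{-1/3})\int_{U_\rho}g_t\,d\mu-1
+\frac C{(\log t)^{3/2}}+Ce^{-c\rho^2/t}.
\]

\begin{proof}
No growth bound on $\mu$ is assumed, so we first cut off its distant part.
Let
\[
\zeta(s)=\min\{1,(2-2s)_+\},\qquad
\eta=\zeta\Bigl(\frac{|x|-2\tilde d}{\rho}\Bigr).
\]
Then $|\nabla\eta|\le6/\rho$. At points of $\Pi$ where $\eta<1$ we have
$|x|>2\tilde d+\rho/2$, and so $m\le|x|/2$ by \eqref{eq:m}. At such points
$\Phi\le Ct^{-k/2}e^{-3|x|^2/16t}$ and $|\nabla\Phi|\le\Phi|x|/t$. Hence
\begin{equation}\label{eq:far}
\begin{aligned}
\int_\Pi\bigl|\nabla\bigl((1-\eta)\Phi\bigr)\bigr|\,dx
&\le Ct^{-n/2}\int_{\{|x|>\rho/2\}}\Bigl(1+\frac{|x|}{\sqrt t}\Bigr)
e^{-3|x|^2/16t}\,dx\\
&\le Ce^{-c\rho^2/t}.
\end{aligned}
\end{equation}

Next, test \eqref{eq:Laplace} with the compactly supported Lipschitz function
$\eta\Phi\min\{1,jy_+\}\zeta(|x|/j)$, and let $j\to\infty$. Using
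$|\nabla m|\le1$, \eqref{eq:Phi}, and monotone convergence, we find
\begin{equation}\label{eq:three}
-\int_\Pi\nabla m\cdot\nabla(\eta\Phi)\,dx\le I_1-2I_2+I_3,
\end{equation}
where
\begin{gather*}
I_1=\int_{\partial\Pi}\Phi\,dx',\qquad I_2=\int_\Pi\eta\Phi\chi_y\,dx,\\
I_3=2\int_\Pi\eta\Phi\chi\,d\tilde\mu+\eps\int_\Pi\eta\Phi(1-\chi)\tilde f\,dx .
\end{gather*}
On $\partial\Pi$ we have $0\le m\le b$. Thus
\begin{equation}\label{eq:I1}
I_1\le e^{b^2/4t}.
\end{equation}

To estimate $I_2$, fix $x'$ with $|x'|\le\rho/4$. The function
$\psi(x',\cdot)$ is non-decreasing, and $\psi(x',0)\le-b$. Since
$y-|x-p|\to p_y$ as $y\to\infty$, \eqref{eq:p} gives
\[
\lim_{y\to\infty}\psi(x',y)\ge p_y-\tilde d(p)-b>b .
\]
So there is $y_1>0$ with $\psi(x',y_1)=b/2$. Let $0<y<y_1$. Then
$\gamma(\psi)\le b/2+1/\eps\le b$, so $m\ge y$ and $\Phi(x)\ge g_t(x',0)$.
Also $y\le\tilde d+3b/2$, so $|x|-2\tilde d\le\rho/2$ and $\eta(x)=1$.
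Finally,
\[
\int_0^{y_1}\chi_y\,dy\ge\gamma'(b/2)-\gamma'(-b)\ge1-2e^{-\eps b/2}.
\]
Since $\chi_y\ge0$ and $\int_{\R^k}g_t(x',0)\,dx'=1$, we conclude that
\begin{equation}\label{eq:I2}
I_2\ge1-2e^{-\eps b/2}-Ce^{-c\rho^2/t}.
\end{equation}

We turn to $I_3$. By (c) and Claim~1, the set $\{\tilde d>2\log t\}$
contributes at most $Ct^{-2}\int_\Pi\Phi\le C/t$. It remains to consider
\[
A=\{x\in\Pi:\ \eta(x)>0,\ \tilde d(x)\le2\log t\}.
\]
Let $A^*=A+B_{r_0}$. On $A$ we have $|x|\le\rho+4\log t$ and $m\le4\log t$.
Hence, for $x\in A$ and $|\xi-x|<r_0$,
\[
m(x)^2+|\xi+he_y|^2-|x|^2\le C\sqrt t\,(\log t)^2 .
\]
Moreover, $\log(1-\chi)$ is $2\eps$-Lipschitz on $\R^n$. For such $x$ and
$\xi$ it follows that
\begin{equation}\label{eq:compare}
\Phi(x)\le(1+t^{-1/3})\,g_t(\xi+he_y),\qquad
1-\chi(x)\le e^{2\eps r_0}(1-\chi(\xi)).
\end{equation}
By (b), Fubini's theorem, \eqref{eq:compare}, and \eqref{eq:eps},
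\[
\eps\int_A\Phi(1-\chi)\tilde f\,dx
\le2(1+t^{-1/3})\int_{A^*}(1-\chi(\xi))\,g_t(\xi+he_y)\,d\tilde\mu(\xi).
\]
Taking $\xi=x$ in \eqref{eq:compare}, we see that
$2\int_A\Phi\chi\,d\tilde\mu$ obeys the same bound with $\chi(\xi)$ in place
of $1-\chi(\xi)$. These two weights add up to $1$. Every point of $A^*+he_y$
lies in $B_{2\rho}$ and satisfies
\[
y>h-r_0\ge1+\beta\log(1+2\rho),
\]
because $\log\log t=o(b)$. Thus $A^*+he_y\subset U_\rho$, and
\begin{equation}\label{eq:I3}
I_3\le2(1+t^{-1/3})\int_{U_\rho}g_t\,d\mu+\frac Ct .
\end{equation}
The quantities $e^{b^2/4t}-1$, $e^{-\eps b/2}$, and $1/t$ are all
$O((\log t)^{-3/2})$. The claim follows from \eqref{eq:far},
\eqref{eq:three}, \eqref{eq:I1}, \eqref{eq:I2}, and \eqref{eq:I3}.
\end{proof}

Now let $T>t_0$ and $U=U_{\sqrt T}$. For $t_0\le t\le T$, apply Claims~2
and~3 with $\rho=\min\{\sqrt T,\sqrt t\log t\}$, and multiply by
$a(t)=(1+t^{-1/3})^{-1}$. This gives the monotonicity formula
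\begin{equation}\label{eq:monotone}
a(t)\,tN'(t)\le2\int_Ug_t\,d\mu-1
+C\Bigl(\frac\beta{\log t}+\frac1{(\log t)^{3/2}}+e^{-cT/t}\Bigr).
\end{equation}
Since $0\le N\le C\log t$, integration by parts yields
\[
\int_{t_0}^TaN'\,dt\ge-N(t_0)-C\int_{t_0}^\infty t^{-4/3}\log t\,dt\ge-C .
\]
Integrating \eqref{eq:monotone} against $dt/t$, we therefore obtain
\begin{equation}\label{eq:integrated}
2\int_U\int_0^Tg_t(x)\,\frac{dt}t\,d\mu(x)\ge\log T-C(1+\beta\log\log T).
\end{equation}
For $0<|x|\le2\sqrt T$ we have
\[
\int_0^\infty g_t(x)\frac{dt}t=\frac{2}{k\omega_k|x|^k},\qquad
\int_T^\infty g_t(x)\frac{dt}t\ge\frac{2}{ek\,(4\pi T)^{k/2}}
\ge\frac2{k\omega_kR^k},
\]
where $R=\Lambda\sqrt T$ and $\Lambda\ge2$ is a large dimensional constant.
Hence
\[
\int_0^Tg_t(x)\,\frac{dt}t\le\frac2{\omega_k}\int_{|x|}^R\frac{dr}{r^{k+1}}
\qquad(x\in U).
\]
Inserting this in \eqref{eq:integrated} and using Fubini's theorem, we arrive
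at
\[
4\int_1^R\frac{\mu(\Omega_\beta\cap B_r)}{\omega_kr^k}\,\frac{dr}r
\ge2\log R-C(1+\beta\log\log R).
\]
This is \eqref{eq:quant} for $R>\Lambda\sqrt{t_0}$. Enlarging $C$ covers the
remaining $R\ge3$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

We construct a function $d$ for each of the two measures. In both lemmas $u$
is a bounded, non-constant solution of \eqref{eq:AC}.

\begin{lemma}\label{lem:area}
Let $\mu$ be the restriction of $\Hs^k$ to $Z=\{u=0\}$. Then {\rm(a)--(c)} of
Theorem~\ref{thm:mono} hold with $d=|w|$ and $f=P\,\mathbf 1_{\{|w|\le1\}}$.
\end{lemma}

\begin{proof}
Since $u$ is real-analytic and non-constant, $Z$ has locally finite
$\Hs^k$-measure. Hence $\mu$ is a Radon measure, $Q=P$ a.e., and the sets
$\{\pm w>0\}$ have locally finite perimeter, with reduced boundaries
contained in $Z$. Apply the Gauss--Green formula on each of these two sets.
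By \eqref{eq:w} and $|\nabla w|\le1$, we get
\[
\Delta|w|\le2\mu-\sqrt2\,|u|P .
\]
This gives (a) with $\kappa=\sqrt2H(1)$. Condition (c) holds because $\mu$
and $f$ vanish on $\{d>1\}$.

By \cite[Proposition~7]{HLSWW}, $|u(x)|\to1$ as
$\operatorname{dist}(x,Z)\to\infty$. So there is $r_1$ such that every $x$
with $|w(x)|\le1$ lies within distance $r_1$ of some $x_0\in Z$. Let
$\ell=\min\{1,\sqrt{\delta_0}\}$. The function $v(\xi)=u(x_0+\ell\xi)$ solves
$\Delta v+\ell^2(1-v^2)v=0$, so Theorem~\ref{thm:nodal} gives
$\mu(B_\ell(x_0))\ge\delta_0\ell^k$. Since $f\le1$, this proves (b) with
$r_0=r_1+1$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $\mu=\sigma^{-1}E\,dx$. Then {\rm(a)--(c)} of Theorem~\ref{thm:mono} hold
for some $d$ and $f$ with $|w|\le d\le|w|+C$.
\end{lemma}

\begin{proof}
Define
\[
\Gamma(s)=\frac1\sigma\int_\R|s-\tau|\,H'(\tau)^2\,d\tau,\qquad
d=\Gamma(w),\qquad f=1-\Gamma'(w)^2 .
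\]
The function $\Gamma$ is even, $\Gamma''=2H'^2/\sigma$, and
$|s|\le\Gamma(s)\le|s|+C$. By \eqref{eq:Hprime},
\begin{equation}\label{eq:Gamma}
0<1-|\Gamma'(s)|=\frac2\sigma\int_{|s|}^\infty H'^2\le CH'(s)^2 .
\end{equation}
Thus $d$ is $1$-Lipschitz, and $Q-f=\Gamma'(w)^2P$ lies in $[0,P]$. From
\eqref{eq:w},
\[
\Delta d=\frac2\sigma E
-\Bigl(\frac{H'(w)^2}\sigma+\sqrt2H(w)\Gamma'(w)\Bigr)P .
\]
The expression in parentheses is a positive continuous function of $w$ which
tends to $\sqrt2$ as $|w|\to\infty$. It is therefore bounded below by some
$\kappa>0$, and (a) follows.

Since $w$ is $1$-Lipschitz and $E\ge\frac12H'(w)^2$, estimates
\eqref{eq:Hprime} and \eqref{eq:Gamma} give
$f(x)\le CH'(w(x))^2\le C\mu(B_1(x))$. This is (b). Finally,
$E+f\le Ce^{-2\sqrt2|w|}\le Ce^{-d}$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Take $d$ and $f$ from Lemma~\ref{lem:area} or Lemma~\ref{lem:energy},
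according to the choice of $\mu$. In both cases $d\le|w|+C$. Since
$\beta<1/\sqrt2$, Lemma~\ref{lem:depth} gives condition (d).
Theorem~\ref{thm:mono} now yields \eqref{eq:quant}.

Suppose that $\mu(\Omega_\beta\cap B_r)\le\theta\omega_kr^k$ for all large
$r$. Then the left side of \eqref{eq:quant} is at most $\theta\log R+C$, so
$\theta\ge1/2$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:hyp} and Theorem~\ref{thm:quant} with $\beta=0$, we have
$u=\pm H(x_n-a)$ for some $a\in\R$. If $a$ were negative, the ratio in
\eqref{eq:hyp} would tend to $1$. Hence $a\ge0$.
\end{proof}

\end{document}
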